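\documentclass[reprint,amsmath,amssymb,aps,prd,notitlepage,nofootinbib]{revtex4-1}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}
\usepackage{bm}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\Od}{\mathcal{O}}
\newcommand{\ep}{\epsilon}

\begin{document}

\title{The Shadow of a Schwarzschild Black Hole with Changing Supertranslation Hair}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Supertranslation hair is known to displace the shadow of a black hole without deforming it. In this paper, we show that a change of the hair does deform the shadow, and that the deformation determines the change. We consider the hair-implanting wave of Hawking, Perry and Strominger and its outgoing counterpart, with arbitrary smooth angular and temporal profiles. To first order in the hair, we obtain the edge of the shadow in closed form for an observer anywhere outside the horizon, with an error bound uniform in time. The deformation is of the same order as the known displacement, and it rings down at the Lyapunov rate of the photon sphere. We prove that the shapes recorded during a finite time along any three lines of sight fix the supertranslation up to an ordinary translation, and that two lines of sight are not enough.
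\end{abstract}

\maketitle

\section{Introduction}

The evaporation of black holes \cite{Hawking} raises the question of where the information about their formation is kept. In 2016, Hawking, Perry and Strominger (HPS) suggested that part of it resides in soft hair \cite{HPS1}. They also showed that supertranslation hair, described by an arbitrary function $f$ on the sphere, can be implanted on a Schwarzschild black hole by an asymmetric shock wave \cite{HPS2}. The imprint of this wave on the horizon was studied in Ref.~\cite{Donnay}.

Since the Event Horizon Telescope has resolved two supermassive black holes \cite{EHT1,EHT2}, it is natural to ask how much of $f$ an image can reveal. The feature of an image that depends on the geometry alone is the edge of the shadow \cite{Synge,Bardeen}. It separates the light rays that trace back to the black hole from those that trace back to distant sources.

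So far the answer has been that very little is revealed. Sarkar, Kumar and Bhattacharjee studied equatorial photon orbits of supertranslated Schwarzschild and Vaidya black holes \cite{Sarkar}. Lin, Patel and Pu \cite{Lin}, and Zhu, Han and Huang \cite{ZHH} for general $f$, found that the shadow is displaced but keeps its size and shape. Ref.~\cite{ZHH} left open the case of observers at finite distance. A different shape was reported for horizon superrotations \cite{Conic}, which we do not consider. Most recently, Hou and Zhu treated finite generalized Bondi--Metzner--Sachs transformations of the Kerr black hole, and found that a change of the hair moves the image across the sky, which they called the image memory effect \cite{HouZhu}. Their method, like that of Ref.~\cite{ZHH}, transforms the photon momenta near a distant observer, and it leaves the shape unchanged. For a Schwarzschild black hole the displacement contains just two numbers, the gradient of $f$ in the direction of the observer.

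However, the wave that changes the hair also crosses the light rays that are still winding around the black hole, and no transformation near the observer can account for this. The analogous effect of spherical accretion, which changes only the size of the shadow, was calculated in Refs.~\cite{Koga,Solanki}. Shadows deformed by other time-dependent perturbations were studied for a special gravitational wave in Ref.~\cite{Wang}, and for quasinormal modes, by means of an instantaneous separatrix, in Ref.~\cite{Pantig}. Ref.~\cite{Bulk} noted that a light ray acquires angular momentum when the supertranslation changes.

In this paper, we follow the light rays through the HPS wave. Our main result is the closed formula (\ref{main}) for the edge of the shadow, valid at all times and at any distance outside the horizon. The displaced circle of Ref.~\cite{ZHH} is its limit at late times and large distances. At finite times, any change of $f$ other than a translation makes the shadow non-circular along all but at most two lines of sight. Moreover, the shadow determines every multipole of $f$ with $l\geq2$, and we give an explicit inversion formula.

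In Section~\ref{II}, we describe the space-time. In Section~\ref{III}, we calculate how the wave acts on the critical light rays. In Section~\ref{IV}, we derive the shadow, and in Section~\ref{V} we recover the hair from it. Section~\ref{VI} contains the conclusions and the limits of the results. We set $G=c=1$.

\section{Schwarzschild black hole with changing supertranslation hair}\label{II}

We treat ingoing and outgoing waves together. Let $w$ be the advanced time for $\sigma=+1$ and the retarded time for $\sigma=-1$. The bald metric $g^{(\rm bald)}_{\mu\nu}[m]$ of mass $m$ is
\begin{equation}
\rd s^2=-V\rd w^2+2\sigma\,\rd w\,\rd r+r^2\gamma_{AB}\rd\Theta^A\rd\Theta^B ,
\end{equation}
where $V=1-2m/r$ and $\gamma_{AB}$ is the metric of the unit sphere, with covariant derivative $D_A$. A smooth function $f$ on the sphere defines the supertranslation vector
\begin{equation}
\zeta=f\partial_w-\frac{\sigma}{2}D^2f\,\partial_r+\frac{\sigma}{r}D^Af\,\partial_A .
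\end{equation}

Let $a(w)$ be a smooth function with $a=0$ for $w\leq0$ and $a=1$ for $w\geq w_1$. We put the origin of $w$ at the onset of the wave, so that $\dot a=\rd a/\rd w$ does not vanish identically on any interval $(0,\delta)$. With a small parameter $\ep>0$, the metric is
\begin{align}
g^{(\rm hairy)}_{\mu\nu}&=g^{(\rm bald)}_{\mu\nu}[m(w)]+\ep\,a(w)\,\mathcal L_\zeta g^{(\rm bald)}_{\mu\nu}[M],\label{hairy}\\
m(w)&=M-\ep\mu\,[1-a(w)] .\nonumber
\end{align}
The wave changes the mass by $\ep\mu$, to the final value $M$, and it implants the hair $\ep f$. Eq.~(\ref{hairy}) solves the linearized Einstein equations with
\begin{align}
T_{ww}&=\frac{\ep\dot a}{4\pi r^2}\Big[\sigma\mu-\frac14D^2(D^2+2)f+\frac{3M}{2r}D^2f\Big],\nonumber\\
T_{wA}&=\frac{3\sigma M\ep\dot a}{8\pi r^2}D_Af .\label{source}
\end{align}
For $\sigma=+1$ and $\dot a=\delta(w)$ this is the HPS shock wave \cite{HPS2}; see also Sec.~2.2 of Ref.~\cite{Chu}. A general $a(w)$ is a superposition of such shocks, and $\sigma=-1$ follows by time reversal. By the \emph{thin shock} we mean the limit $\dot a\to\delta(w)$ of the first-order results.

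As in Ref.~\cite{ZHH}, it is useful to undo the supertranslation. We have
\begin{equation}
\mathcal L_{a\zeta}g_{\mu\nu}=a\mathcal L_\zeta g_{\mu\nu}+\dot a\,(\zeta_\mu\partial_\nu w+\zeta_\nu\partial_\mu w).
\end{equation}
To first order, Eq.~(\ref{hairy}) is therefore the pullback under $x^\mu\mapsto x^\mu+\ep a\zeta^\mu$ of
\begin{equation}
\bar g_{\mu\nu}=g^{(\rm bald)}_{\mu\nu}[m(w)]-\ep\dot a\,(\zeta_\mu\partial_\nu w+\zeta_\nu\partial_\mu w).\label{gbar}
\end{equation}
We work in these coordinates, and our error estimates refer to the metric (\ref{gbar}). It is exactly Schwarzschild before and after the wave. The last term, which is absent for an eternal black hole, is responsible for the deformation of the shadow.

\section{Propagation of light and critical rays}\label{III}

Let $P=\sigma p_r$ and $L^2=\gamma^{AB}p_Ap_B$. Solving $\bar g^{\mu\nu}p_\mu p_\nu=0$ for $-p_w$ gives the Hamiltonian that evolves $(r,p_r,\Theta^A,p_A)$ in the time $w$,
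\begin{align}
-p_w&=H_0+\ep\dot a\,S+\Od(\ep^2),\label{ham}\\
H_0&=\frac{VP}{2}+\frac{L^2}{2r^2P},\nonumber\\
S&=\zeta^\mu p_\mu=-H_0f-\frac P2D^2f+\frac{\sigma L}{r}f' .\nonumber
\end{align}
The remainder vanishes outside the wave. A prime denotes the derivative with respect to the arc length $s$ along the great circle in the direction of $p_A$.

We define the impact parameter $b=L/H_0$ and the radial velocity $R=\sigma(VP-H_0)$, so that $R^2=H_0^2-VL^2/r^2$. The flow of $H_0$ is
\begin{gather}
\frac{\rd r}{\rd w}=\frac RP,\qquad \frac{\rd s}{\rd w}=\frac{L}{r^2P},\nonumber\\
\frac{\rd P}{\rd w}=-\sigma\Big(\frac{mP}{r^2}-\frac{L^2}{r^3P}\Big).\label{flow}
\end{gather}

To measure how far a ray is from being critical, we set
\begin{gather}
x=\frac mr,\qquad q=\sqrt{1+6x},\qquad U(x)=\frac{(1-3x)\,q}{3\sqrt3},\nonumber\\
Y=\frac{mR}{L}-U(x).
\end{gather}
Since $U^2=1/27-x^2V$, we have the identity
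\begin{equation}
\frac{m^2}{b^2}-\frac1{27}=Y(Y+2U).\label{bY}
\end{equation}
Outside the wave, the orbit equation $\rd^2x/\rd s^2=3x^2-x$ is equivalent to
\begin{equation}
\frac{\rd x}{\rd s}=-U-Y,\qquad \frac{\rd Y}{\rd s}=U_xY,\label{free}
\end{equation}
where $U_x=\rd U/\rd x=-3\sqrt3\,x/q<0$. The \emph{critical rays}, which approach the photon sphere in the past, are those with $Y=0$. This holds on both sides of $r=3m$.

We now calculate the effect of the wave. Because $L$ generates the motion along great circles, $\{L,S\}=-S'$, where
\begin{equation}
S'=-H_0f'-\frac P2(D^2f)'+\frac{\sigma L}{r}f'' .
\end{equation}
From Eq.~(\ref{flow}),
\begin{align}
\{S,H_0\}={}&\frac{L}{r^2P}\,(S'-\sigma Rf')\nonumber\\
&+\frac\sigma2\Big(\frac{mP}{r^2}-\frac{L^2}{r^3P}\Big)D^2f .
\end{align}
The scale of the momentum is irrelevant, so we evaluate the brackets at $H_0=1$. There $L=b$, $VP=1+\sigma R$ and $b^2/(r^2P)=1-\sigma R$. Hence $\{b,S\}=-S'+b\{S,H_0\}$ becomes
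\begin{align}
\{b,S\}={}&R^2f'-\frac{bR}{r}f''+\frac{\sigma RP}{2}(D^2f)'\nonumber\\
&+\frac{\sigma b}{2r}\,(xP-1+\sigma R)\,D^2f .\label{bS}
\end{align}
Including the change of mass, with $\partial b/\partial m=bP/r$, we obtain to first order
\begin{equation}
\frac{\rd}{\rd w}\big(b-3\sqrt3m\big)=\ep\dot a\Big[\{b,S\}+\mu\Big(\frac{bP}{r}-3\sqrt3\Big)\Big].\label{db}
\end{equation}

On a critical ray, every coefficient is a rational function of $y=\sigma q$:
\begin{gather}
1-3x=\frac{3-y^2}{2},\qquad \sigma R=\frac{y(3-y^2)}{2},\nonumber\\
\frac br=\frac{\sqrt3}{2}(y^2-1),\qquad P=\frac{3(1+y)^2}{2(2+y)},\nonumber\\
xP-1=-\frac{(3-y^2)(y^2+2y+3)}{4(2+y)} .\label{crit}
\end{gather}
Let $\chi$ be the angle measured backward along the ray, so that a prime equals $-\partial_\chi$. The square bracket in Eq.~(\ref{db}) then equals $(1-3x)K$, with
\begin{align}
K={}&-\frac{3y(1+y)^2}{4(2+y)}\,\partial_\chi D^2f\nonumber\\
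&+\frac{\sqrt3\,\sigma\,(y^2-1)(y-1)(y+3)}{8(2+y)}\,D^2f\nonumber\\
&-\frac{\sqrt3\,\sigma}{2}\,y(y^2-1)\,\partial_\chi^2f-\frac{y^2(3-y^2)}{2}\,\partial_\chi f\nonumber\\
&-\frac{3\sqrt3\,(y^2+2y+3)}{2(2+y)}\,\mu .\label{K}
\end{align}

Write $b_c=3\sqrt3M$. Varying Eq.~(\ref{bY}) at $Y=0$ gives $U\delta Y=-(M^2/b_c^3)\,\delta(b-3\sqrt3m)$. The factor $1-3x$ cancels against the one in $U$, and therefore
\begin{equation}
\frac{\rd Y}{\rd w}=\frac{\rd s}{\rd w}\,U_xY-\ep\dot a\,\frac{MK}{b_c^2\,q}+\Od(\ep^2+\ep|Y|).\label{dY}
\end{equation}
The equations of motion are smooth, so Eq.~(\ref{dY}) also holds at $x=1/3$ by continuity. The remainder again vanishes outside the wave.

Finally, we need the unperturbed critical rays \cite{Darwin} of mass $M$ that reach an observer at radius $r_o>2M$ in the direction $\bm n_o$. Let $\bm e(\psi)$ be the unit vector orthogonal to $\bm n_o$ at position angle $\psi$ on the sky. The ray seen at $\psi$ has passed through the directions
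\begin{equation}
\bm n(\chi,\psi)=\bm n_o\cos\chi+\bm e(\psi)\sin\chi,\qquad \chi\geq0 .\label{n}
\end{equation}
Thus $(\chi,\psi)$ are polar coordinates about the line of sight, continued to all $\chi$. Eq.~(\ref{free}) gives $\rd q/\rd\chi=(3-q^2)/(2\sqrt3)$. With $q_o=\sqrt{1+6M/r_o}$, the solution is
\begin{equation}
q(\chi)=\sqrt3\,\frac{q_o+\sqrt3\tanh(\chi/2)}{\sqrt3+q_o\tanh(\chi/2)} .\label{q}
\end{equation}
If the ray arrives at the time $w_o$, the look-back time $\tau=w_o-w$ obeys $\rd\tau/\rd\chi=b_c/(1-\sigma R)>0$. This integrates to
\begin{equation}
\tau(\chi)=b_c\chi+\sigma M\bigg[\frac{6}{1-y}+4\ln\Big|\frac{1-y}{2+y}\Big|\bigg]_{y=\sigma q_o}^{y=\sigma q(\chi)} .\label{tau}
\end{equation}
The integrating factor of Eq.~(\ref{dY}) along the ray is
\begin{gather}
\exp\int_0^\chi U_x\,\rd\chi=\frac{q}{q_o}\,\Lambda(\chi),\nonumber\\
\Lambda(\chi)=\Big(\cosh\frac\chi2+\frac{q_o}{\sqrt3}\sinh\frac\chi2\Big)^{-2}.\label{Lambda}
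\end{gather}
This follows from $\rd U/\rd\chi=U_xU$ and $3-q^2=(3-q_o^2)\Lambda$, and by continuity at $r_o=3M$.

\section{The shadow of a black hole with changing hair}\label{IV}

We describe the sky of the observer by $\psi$ and by an angle $\vartheta$, defined by
\begin{equation}
\cot\vartheta=\frac{U+Y}{x\sqrt V},\quad\text{or}\quad \Big(\tan\frac\vartheta2\Big)^{\sigma}=\frac{L}{r\sqrt V\,P}.\label{theta}
\end{equation}
Outside the wave, $\vartheta$ is the angle from the direction of the black hole measured by a static observer. The variable $z=e^{i\psi}\tan(\vartheta/2)$ is then a stereographic coordinate on the sky. It remains one inside the wave, because the last term of Eq.~(\ref{gbar}) does not alter the metric induced on the null surfaces of constant $w$. A change of the velocity of the observer acts on $z$ by a M\"obius map, which takes circles to circles \cite{Penrose}. Whether the shadow is circular is thus independent of the coordinates and of the motion of the observer.

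For an eternal black hole the edge is $Y=0$. This is the circle $\vartheta=\vartheta_c$ of Synge \cite{Synge},
\begin{equation}
\cos\vartheta_c=\Big(1-\frac{3m}{r_o}\Big)\sqrt{1+\frac{6m}{r_o}} .\label{synge}
\end{equation}
A time-independent supertranslation of any size is a diffeomorphism, so it only changes the label of the areal radius $r_o$. The shadow of an eternal hairy black hole is therefore circular at every distance, which answers the question of shape left open in Ref.~\cite{ZHH}.

In the presence of the wave, we define the shadow by tracing the rays backward, as in Ref.~\cite{Koga}. Choose a shell $2M<r_{\rm in}\leq r\leq r_{\rm out}$ that contains both $r_o$ and $3M$ in its interior. A direction is dark if its ray leaves the shell through $r_{\rm in}$, and bright if it leaves through $r_{\rm out}$. It belongs to the edge if the ray never leaves. The result will not depend on the choice of the shell.

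At a turning point in Schwarzschild space-time, the radial acceleration has the sign of $r-3m$. On the two boundaries this sign persists for small $\ep$. Rays therefore leave the shell transversally, and the dark and bright sets are open. They contain $\vartheta=0$ and $\vartheta=\pi$, respectively, so there is an edge point for each $\psi$. We locate it by an argument of Melnikov type \cite{Melnikov}. Since the photon sphere is unstable, we have to control the errors for arbitrarily late $w_o$. Below, $c$ and $C$ are positive constants independent of $\ep$, $\psi$ and $w_o\geq0$, and $U_x\leq-c$ in the shell.

First, consider an edge ray before the wave. There $b$ is constant and nonzero, so $Y$ is bounded and $\rd s/\rd w$ is bounded away from zero. By Eq.~(\ref{free}), a nonzero $Y$ would grow without bound toward the past. Hence $Y=0$ at $w=0$. The wave has a fixed duration, so $|Y|\leq C\ep$ inside it. Afterwards $|Y|$ decays at least as fast as $e^{-cs}$. It follows that $\int|Y|\,\rd s\leq C\ep$ along the whole ray.

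Second, compare the edge ray with the unperturbed critical ray $\bar x(\chi)$ that arrives at the same event with the same $\psi$. After the wave, both lie in the plane (\ref{n}), and Eq.~(\ref{free}) gives
\begin{equation}
\frac{\rd}{\rd\chi}|x-\bar x|\leq-c\,|x-\bar x|+|Y| .
\end{equation}
Since the two rays meet at $\chi=0$, we obtain
\begin{equation}
\sup|x-\bar x|+\int|x-\bar x|\,\rd\chi\leq C\ep .
\end{equation}
Both $\rd w/\rd s$ and $U_x$ are smooth functions of $(x,Y)$. The look-back times of the two rays, and their exponents $\int U_x\rd\chi$, thus differ by at most $C\ep$, however long the rays are. Crossing the wave adds errors of the same order. Throughout the wave, the edge ray is therefore within $C\ep$ of the unperturbed ray at the same $w$, and its integrating factor is (\ref{Lambda}) times $1+\Od(\ep)$.

Third, integrate Eq.~(\ref{dY}) from $Y=0$ at $w=0$. Since $\Lambda\leq Ce^{-\chi}$ and $\tau-b_c\chi$ is bounded, we have $\Lambda\leq Ce^{-w_o/b_c}$ inside the wave. At the observer,
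\begin{equation}
Y=-\frac{\ep M}{b_c^2\,q_o}\int_0^{w_o}\dot a\,\Lambda K\,\rd w+\Od\big(\ep^2e^{-w_o/b_c}\big).
\end{equation}
By Eq.~(\ref{theta}), a small $Y$ changes $\ln\tan(\vartheta/2)$ by $-3\sqrt3\,Y+\Od(Y^2)$. We have proved that \emph{every point of the edge of the shadow satisfies}
\begin{subequations}\label{main}
\begin{gather}
\ln\frac{\tan(\vartheta/2)}{\tan(\vartheta_c/2)}=\ep\,\Delta(w_o,\psi)+\Od\big(\ep^2e^{-w_o/b_c}\big),\\
\Delta(w_o,\psi)=\frac{1}{b_c\,q_o}\int_0^{w_o}\dot a(w_o-\tau)\,\Lambda K\,\rd\tau ,
\end{gather}
\end{subequations}
\emph{uniformly in $\psi$ and $w_o\geq0$, for each $r_o>2M$.} Here $\vartheta_c$ is evaluated with the mass $m(w_o)$. The function $K(\chi,\psi)$ is Eq.~(\ref{K}) at $y=\sigma q(\chi)$ and at the point $\bm n(\chi,\psi)$, and $\chi$ is related to $\tau$ by Eq.~(\ref{tau}).

For the thin shock no integral remains:
\begin{equation}
\Delta=\frac{\Lambda(\chi)\,K(\chi,\psi)}{b_c\,q_o}\qquad\text{at}\quad w_o=\tau(\chi).\label{thin}
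\end{equation}
At each moment, the edge samples the hair on the circle at angle $\chi$ from the line of sight. This circle sweeps over the whole sphere again and again.

Let $\Delta_j$ be the coefficient of $e^{ij\psi}$ in $\Delta$. A circle close to $\vartheta=\vartheta_c$ contains, to first order, only the harmonics $j=0$ (size) and $j=\pm1$ (position). We call the harmonics $|j|\geq2$ the \emph{shape}. They are unaffected by radial boosts, which rescale $z$, and by any Lorentz transformation of order $\ep$. If one of them is nonzero, then for small $\ep$ the shadow is non-circular for every observer at that event.

To compare with earlier work, take an outgoing wave and let $r_o\to\infty$ in the first-order result, so that $q_o=1$. In the Bondi coordinates of Eq.~(\ref{hairy}), $p_A$ is replaced by $p_A+\ep a\,p_\mu\partial_A\zeta^\mu\to p_A-\ep aH_0D_Af$. On the projection plane, with coordinates $-p_A/H_0$, the edge is then the curve
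\begin{equation}
\big[3\sqrt3\,m(w_o)+\ep b_c\Delta\big]\,\bm e(\psi)+\ep\,a(w_o)\,\bm Df(\bm n_o).\label{far}
\end{equation}
As $w_o\to\infty$, $\Delta$ vanishes and we recover a displaced circle, as in Refs.~\cite{ZHH,HouZhu}.\footnote{The angular displacement is $\ep D_Af/r_o$. For $l=1$ this is the ordinary parallax of a translated object, which confirms the coefficient. The first arXiv version of Ref.~\cite{ZHH} quotes twice this magnitude.}

Eq.~(\ref{far}) also provides a check of Eq.~(\ref{K}). Just after a thin shock arrives, $y=-1$ and $b_c\Delta=-\partial_\chi f-3\sqrt3\mu$. This cancels both the displacement and the change of radius in Eq.~(\ref{far}). The image is thus continuous when the shock arrives, as it should be for light that has traveled outward together with the shock. The memory builds up afterwards, over a time of order $b_c$.

As an example, take $f=B\sin^2\chi\cos2\psi$ and $\mu=0$. This quadrupole has $\bm Df(\bm n_o)=0$, so it produces no displacement at all. At $\chi=\pi/2$ we have $D^2f=-6f$ and $\partial_\chi^2f=-2f$, and the odd derivatives vanish. For an outgoing thin shock, Eq.~(\ref{K}) gives
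\begin{equation}
K=\sqrt3\,(q^2-1)\Big[q-\frac{3(q+1)(3-q)}{4(2-q)}\Big]B\cos2\psi .
\end{equation}
For a distant observer, $q(\pi/2)\simeq1.549$ and $\Lambda\simeq0.300$. At $w_o\simeq4.65M$, the radius of the shadow is therefore $b_c-3.35\,\ep B\cos2\psi$. The deformation is of the order of the supertranslation itself, with no further suppression by $M/r_o$.

At late times $y\to\sigma\sqrt3$, and Eq.~(\ref{thin}) becomes
\begin{equation}
\Delta=\frac{18\,e^{-\chi}\,W(\chi,\psi)}{b_c\,q_o(\sqrt3+q_o)^2}+\Od(e^{-2\chi}),\label{late}
\end{equation}
where
\begin{align}
W={}&2(D^2-\partial_\chi^2)f-\sqrt3\,\sigma\,(1+\partial_\chi)D^2f\nonumber\\
&-6(\sqrt3-\sigma)\mu \label{W}
\end{align}
is $2\pi$-periodic in $\chi$, and $\chi-w_o/b_c$ tends to a constant. On a great circle, a multipole of order $l$ contains only the harmonics $e^{ik\chi}$ with $k=-l,-l+2,\dots,l$. It thus makes the shadow ring with the complex frequencies
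\begin{equation}
\omega_k=\frac{k-i}{3\sqrt3M}.
\end{equation}
The damping rate is the Lyapunov exponent of the photon sphere, which is twice the rate of the fundamental quasinormal modes in the eikonal limit \cite{Cardoso}. The remainder in Eq.~(\ref{main}) decays at the same rate, so it never overtakes the envelope of the ringing.

\section{Recovering the hair from the shadow}\label{V}

For the thin shock, the ringing can be inverted explicitly. Since $\bm n(2\pi-\chi,\psi+\pi)=\bm n(\chi,\psi)$, each point of the sphere is sampled twice per period, by rays moving in opposite directions. The only term of Eq.~(\ref{W}) that differs between the two is $\partial_\chi D^2f$, which changes sign. Subtracting and integrating, we find
\begin{align}
D^2f(\chi,\psi)={}&{\rm const}-\frac{\sigma}{2\sqrt3}\int_0^\chi\big[W(\chi',\psi)\nonumber\\
&\qquad-W(2\pi-\chi',\psi+\pi)\big]\,\rd\chi' .\label{inverse}
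\end{align}
The constant is fixed because $D^2f$ has zero mean. Dividing each multipole by $-l(l+1)$ gives $f$ up to a constant, and Eq.~(\ref{W}) then gives $\mu$. Hence \emph{the edge seen by a single static observer determines the supertranslation up to a time translation.}

The hair is in fact determined after a finite time, and for any profile $a(w)$. Let $f_j(\chi)$ and $K_j(\chi)$ be the coefficients of $e^{ij\psi}$ in $f$ and $K$. We claim that
\begin{equation}
\Delta_j=0\ \text{ for }\ 0<w_o<\tau(\pi)\quad\Longleftrightarrow\quad f_j\equiv0\label{unique}
\end{equation}
for each $j\neq0$. For $j=0$, the right-hand side is replaced by the statement that $f_0$ is constant and $\mu=0$.

The implication from right to left is immediate from Eq.~(\ref{K}). For the converse we use the convolution theorem of Titchmarsh \cite{Titchmarsh}. It states that if the convolution of two integrable functions vanishes on $(0,t)$, then they vanish almost everywhere on intervals $(0,t_1)$ and $(0,t_2)$, respectively, with $t_1+t_2\geq t$. For $\dot a$ we have $t_1=0$ by our choice of origin. Thus $K_j=0$ for $0<\chi<\pi$.

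On the harmonic $j$, we have $D^2=\partial_\chi^2+\cot\chi\,\partial_\chi-j^2/\sin^2\chi$. For $\chi>0$, the coefficients in Eq.~(\ref{K}) are analytic in $\chi$, and that of $\partial_\chi D^2f$ is nonzero because $1<|y|<2$. For $j\neq0$, $K_j=0$ is therefore a homogeneous linear equation of third order for $f_j$, with regular singular points at $\chi=\pi,2\pi,\dots$. For $j=0$, we divide by the nonvanishing coefficient of $\mu$ and differentiate once. This gives an equation of fourth order of the same type.

It follows that $f_j$ is analytic on $(0,\pi)$. Near a regular singular point, every solution is a finite sum of terms $\xi^\nu(\ln\xi)^k$ times convergent power series in the distance $\xi$ to that point \cite{CL}. Since $f_j$ is smooth at $\chi=\pi$, only non-negative integer powers without logarithms can survive. So $f_j$ equals its convergent Taylor series to the left of $\pi$. By smoothness and the symmetry $f_j(2\pi-\chi)=(-1)^jf_j(\chi)$, it equals the same series to the right.

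Hence $f_j$ and $K_j$ are analytic on $(0,2\pi)$, and $K_j$ vanishes there. The same argument now applies at $\chi=2\pi$. By periodicity, $f_j$ is analytic on the whole real line, and $K_j=0$ for all $\chi>0$.

We now evaluate $K_j$ at $\chi+2\pi N$ and let $N\to\infty$, which gives $W_j=0$. For $j\neq0$, Eq.~(\ref{inverse}) yields $D^2(f_je^{ij\psi})=0$, so $f_j=0$. For $j=0$, it shows that $D^2f_0$ is a constant, which must be zero. Then $f_0$ is constant, and $W_0=0$ gives $\mu=0$. This proves Eq.~(\ref{unique}).

The window in Eq.~(\ref{unique}) cannot be shortened. By Eq.~(\ref{main}), an observation that ends before $\tau(\pi)$ is blind to hair supported near the antipode of the observer. For an outgoing wave and a distant observer, Eq.~(\ref{tau}) gives $\tau(\pi)\simeq11.2M$.

The size and position of the shadow depend on the frame of the observer, so it is important to know what the shape alone can tell. By Eq.~(\ref{unique}), the shape vanishes throughout the window if and only if $f$ contains only the harmonics $|j|\leq1$ about the line of sight. Suppose that this happens for $N$ different lines through the black hole. The same is then true of each multipole of $f$.

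We use the Majorana representation \cite{Majorana}, which identifies the multipoles of order $l$ with the binary forms of degree $2l$ in a rotationally covariant way. The harmonic $Y_{lj}$ about an axis corresponds to a multiple of $\xi_+^{\,l+j}\xi_-^{\,l-j}$. Here $\xi_\pm$ are linear forms whose zeros on the Riemann sphere are the two ends of the axis. A multipole with only $|j|\leq1$ thus has zeros of order at least $l-1$ at both ends. A nonzero form has exactly $2l$ zeros, so
\begin{equation}
2N(l-1)\leq2l .
\end{equation}
For $N=2$ this requires $l\leq2$, and for $N=3$ it requires $l\leq1$. The multipoles $l\leq1$ are the ordinary translations.

We conclude that \emph{if $f$ is not a translation, the shadow becomes non-circular along every line of sight, with at most two exceptions.} By linearity, for a given profile $a(w)$, \emph{the shapes recorded during $0<w_o<\tau(\pi)$ along any three different lines of sight determine $f$ up to a translation.} The three observers may be at different distances, each with the corresponding window.

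Both statements are sharp. Translations do not contribute to the shape. Two lines of sight $\bm n_1$ and $\bm n_2$ determine all multipoles $l\geq3$, but they miss the quadrupole $(\bm n_1\cdot\bm n)(\bm n_2\cdot\bm n)-\bm n_1\cdot\bm n_2/3$.

\section{Conclusions and Discussions}\label{VI}

We have calculated the shadow of a Schwarzschild black hole during and after a change of its supertranslation hair, for an observer anywhere outside the horizon. The unchanged size and shape found in Refs.~\cite{Lin,ZHH} describe only the final state. On the way to that state, the shadow is deformed at the same order as the image memory of Ref.~\cite{HouZhu}. The displacement measures the gradient of $f$ at one point and needs a reference direction. The deformation cannot be removed by any change of frame, and it determines all multipoles $l\geq2$. This is consistent with the final metric being diffeomorphic to the Schwarzschild metric. The information is carried by light that was orbiting the black hole when the wave passed, and it fades as this light leaks away.

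Our results have three limits. First, they are of first order in the hair. The uniform bound in Eq.~(\ref{main}) controls the propagation of light in the metric (\ref{gbar}), but it does not include second-order corrections to the Einstein equations.

Second, the relation between $\Delta$ and $f$ is derived for the source (\ref{source}). Another process with the same net supertranslation would add its own transient, including quasinormal modes. The HPS source is also idealized, since a stress tensor with only the components $T_{ww}$ and $T_{wA}\neq0$ violates the null energy condition. The deformation is not an artifact of this violation. A spherical dust cloud with a sufficiently large density of order $\ep$ restores the dominant energy condition in the shell, and by symmetry it contributes only to $\Delta_0$ at first order.

Third, we have not included rotation. For a Kerr black hole, the orbital frequencies and the Lyapunov exponent vary along the edge of the shadow. Whether the hair can still be recovered in that case remains open.

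\end{document}
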